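\documentclass[envcountsame]{llncs}
\usepackage{fullpage,amsmath,amssymb,booktabs,hyperref}

\newcommand{\pI}{\mathcal{P}_1}
\newcommand{\pII}{\mathcal{P}_2}
\newcommand{\EL}{\mathit{EL}}
\newcommand{\AEn}{\mathit{AE}}
\newcommand{\AEL}{\mathit{AE}_{L}}
\newcommand{\AELU}{\mathit{AE}_{LU}}
\newcommand{\DS}{\mathit{DS}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\init}{s_{\mathrm{init}}}
\newcommand{\cc}[1]{\textsf{#1}}
\newcommand{\clr}{\mathsf{clear}}
\newcommand{\cB}{\mathcal{B}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{The exact complexity of average-energy games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an average-energy game, a controller minimizes the long-run average of an
accumulated resource. When the resource must stay non-negative but has no
upper bound, the complexity of these games was open. The one-player problem
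was known to be \cc{NP}-hard and in \cc{PSPACE}, and the two-player problem to
be \cc{EXPSPACE}-hard and in \cc{2-EXPTIME}.

We close both gaps: the one-player problem is \cc{PSPACE}-complete and the
two-player problem is \cc{EXPSPACE}-complete. We also classify the variants
with unary weights or a unary threshold, and we settle the memory
requirements. With $n$ states and weights bounded by $W$, the controller needs
$2^{\Theta(nW)}$ memory states in the worst case, whatever the threshold,
while the opponent may need infinite memory. For games without energy
constraints, we give a direct reduction to mean-payoff games.
\end{abstract}

\section{Introduction}

\paragraph{Quantitative games.}
Two-player games on weighted graphs model a controller that manages a resource
in a hostile environment. The sum of the weights seen so far is the
\emph{energy level}. Energy games ask the controller to keep this level within
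bounds~\cite{BFLMS08}, and mean-payoff games measure its rate of
growth~\cite{EM79,ZP96}. Neither measures how much of the resource is held on
average, which is what matters when storage is costly.

\paragraph{Average-energy games.}
The \emph{average-energy} of a play is the long-run average of its energy
levels. This payoff goes back to Thuijsman and Vrieze~\cite{TV87}. Bouyer,
Markey, Randour, Larsen and Laursen~\cite{BMRLL} studied it without
constraints ($\AEn$), with both a lower and an upper bound on the level
($\AELU$), and with a lower bound only ($\AEL$). They placed $\AEn$ games in
$\cc{NP}\cap\cc{coNP}$ and determined the complexity of $\AELU$ games. For
$\AEL$, they left the one-player problem between \cc{NP} and \cc{PSPACE} and
the decidability of the two-player problem open. Bouyer, Hofman, Markey,
Randour and Zimmermann~\cite{BHMRZ} then proved that the latter is in
\cc{2-EXPTIME} and \cc{EXPSPACE}-hard.

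\begin{table}[t]\centering\small
\begin{tabular}{lccc}\toprule
Objective & \textbf{1-player} & \textbf{2-player} & \textbf{memory}\\\midrule
$\AEn$ & \cc{P}~\cite{BMRLL} & \cc{P}~\cite{BEGM17,OAI} & memoryless~\cite{BMRLL}\\
$\AELU$ & \cc{PSPACE}-c.~\cite{BMRLL} & \cc{EXPTIME}-c.~\cite{BMRLL} & pseudo-polynomial~\cite{BMRLL}\\
$\AEL$, earlier bounds & \cc{NP}-h., in \cc{PSPACE}~\cite{BMRLL} &
\ \cc{EXPSPACE}-h., in \cc{2-EXPTIME}~\cite{BHMRZ}\ &
$\le$ doubly exp.\ for $\pI$~\cite{BHMRZ}\\\midrule
$\AEL$ & \cc{PSPACE}-c. & \cc{EXPSPACE}-c. & $\pI$: $2^{\Theta(nW)}$; $\pII$: infinite\\
$\AEL$, unary threshold & \cc{NP}-c. & \cc{EXPSPACE}-c. & \\
$\AEL$, unary weights & \cc{P} & \cc{PSPACE}-c. & \\\bottomrule
\end{tabular}
\vspace{1mm}
\caption{Complexity and two-player memory requirements (c.: complete, h.: hard).
The lower half is established below.}
\label{tab:results}
\end{table}

\paragraph{Contributions.}
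Table~\ref{tab:results} gives the resulting classification.

A) One-player $\AEL$ games are \cc{PSPACE}-complete (Thm.~\ref{thm:one}). The
new part is the lower bound, in which a single constraint on the average
enforces exponentially many upper-bound tests on the energy.

B) Two-player $\AEL$ games are \cc{EXPSPACE}-complete, and
\cc{PSPACE}-complete for unary weights (Thm.~\ref{thm:two}). The optimal
threshold is attained and can be computed within the same space. On the way,
we show that the existence of \emph{some} achievable threshold, for which a
doubly-exponential algorithm was given in~\cite{LLZ}, can be decided by
solving linearly many energy games (Cor.~\ref{cor:exists}).

C) The controller needs $2^{\Theta(nW)}$ memory states in the worst case, and
the opponent needs infinite memory (Thms.~\ref{thm:mem1} and~\ref{thm:mem2}).

D) Mean-payoff games reduce to $\AEn$ games~\cite{BMRLL}. We give a direct
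Turing reduction in the other direction (Thm.~\ref{thm:ae}).

\paragraph{Related work.}
The closest work is~\cite{BHMRZ}. It analyses winning plays in terms of cycles
through low-energy configurations and reachability games that lead to them,
and we keep this viewpoint. Its algorithm then solves one game of
doubly-exponential size. Ours alternates between mean-payoff games on an
exponential box and reachability games whose arena is never built. The memory
upper bound of~\cite{BHMRZ} depends on the threshold, and its lower-bound
example needs energy about $2^{2^{\sqrt L}/\sqrt L}$ in games of size $L$.

Short cycles of low average also appear in Chatterjee, Henzinger and
Otop~\cite{CHO}. One-counter games were solved by Serre~\cite{Serre} and, for
binary weights, by Hunter~\cite{Hunter}. The program simulated in our
\cc{PSPACE}-hardness proof follows the counter-stack construction of Fearnley
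and Jurdzi\'nski~\cite{FJ}. Their model has an upper bound on the counter, and
our task is to do without it.

Membership of unconstrained $\AEn$ games in \cc{P} is not our result. Boros,
Elbassioni, Gurvich and Makino~\cite{BEGM17} reduce these games to discounted
games, and a recent preprint of OpenAI~\cite{OAI} solves discounted and
mean-payoff games in polynomial time (see also~\cite{Fearnley,Comin}). What
Thm.~\ref{thm:ae} adds is a reduction that works with any mean-payoff
algorithm. None of our completeness or memory results depends on these recent
preprints.

\section{Preliminaries}

\paragraph{Graph games.}
A \emph{game} $G=(S_1,S_2,E,w)$ is a finite directed graph on
$S=S_1\uplus S_2$, without dead ends, with weights $w\colon E\to\mathbb Z$.
Player $\mathcal P_i$ chooses the next edge in the states of $S_i$. We write
$n=|S|$, and $W\ge1$ bounds the absolute values of the weights. A game is
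\emph{one-player} if $S_2=\emptyset$. Numbers are written in binary unless
stated otherwise.

\paragraph{Payoffs of plays.}
For a play $\pi=e_1e_2\dots$, let $\EL(\pi(i))=\sum_{j\le i}w(e_j)$ and
\[
\overline{\AEn}(\pi)=\limsup_{k\to\infty}\frac1k\sum_{i=1}^k\EL(\pi(i)).
\]
The \emph{mean-payoff} of $\pi$ is $\limsup_k\EL(\pi(k))/k$. Player $\pI$
minimizes both payoffs. We allow parallel edges. They can be removed by
splitting each edge into one of the same weight followed by one of weight $0$,
which preserves the set of energy levels and the average-energy of each play.

\paragraph{Strategies and objectives.}
A strategy maps histories to edges. It has \emph{memory} $k$ if it is computed
by a $k$-state machine that reads the edges played, and it is
\emph{memoryless} if $k=1$. For $t\in\mathbb Q$, objective $\AEn(t)$ requires
$\overline{\AEn}(\pi)\le t$. Objective $\AEL(t)$ also requires all levels to
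be non-negative, and $\AELU(t,U)$ requires them to lie in $[0,U]$.

\paragraph{Classical results.}
We use the following facts.
\begin{description}
\item[(F1)] In a mean-payoff game, each player has a memoryless strategy that
is optimal from every state, and the values are means of simple cycles. The
threshold problem is in $\cc{NP}\cap\cc{coNP}$~\cite{EM79,ZP96}.
\item[(F2)] Let $f(s)\in\mathbb N\cup\{\infty\}$ be the least initial credit
with which $\pI$ can keep the level non-negative from $s$. If $f(s)$ is
finite, then $f(s)\le(n-1)W$. Moreover $f(s)+w(e)\ge f(s')$ then holds for
some edge $e=(s,s')$ if $s\in S_1$, and for all of them if $s\in S_2$. The
questions ``$f(s)=0$?'' and ``$f(s)<\infty$?'' each reduce in polynomial time
to a mean-payoff game~\cite{BFLMS08,BCDGR}.
\item[(F3)] In $\AEn$ games, both players have memoryless optimal strategies.
If $\pI$ wins $\AELU(t,U)$, he wins with a strategy that depends only on the
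current state and level, hence with memory $U+1$~\cite{BMRLL}.
\end{description}

\section{Average-Energy}

We begin with games that have no energy constraint.

\begin{problem}[$\AEn$]
Given $G$, $\init$ and $t\in\mathbb Q$, decide whether $\pI$ wins $\AEn(t)$
from $\init$.
\end{problem}

\paragraph{Discounting.}
Let $q=8n^4W$ and $\lambda=1-1/q$. The discounted payoff of a play is
\begin{equation}\label{eq:abel}
\DS(\pi)=\sum_{i\ge1}\lambda^{i-1}w(e_i)
=(1-\lambda)\sum_{i\ge1}\lambda^{i-1}\EL(\pi(i)).
\end{equation}
Its value vector $v$ is the unique solution of
$v(s)=\operatorname{opt}_{e=(s,s')}(w(e)+\lambda v(s'))$, where
$\operatorname{opt}$ is $\min$ on $S_1$ and $\max$ on $S_2$. Edges attaining
the optimum form optimal strategies~\cite{Shapley}. Since
$1-\lambda<1/(4n^4W)$, these strategies form a saddle point for the
average-energy among memoryless strategies~\cite[Thm.~1]{BEGM17}. By (F3),
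they are optimal against all strategies. It therefore suffices to compute $v$.

\paragraph{The reduction.}
We find one coordinate of $v$ by bisection, freeze it, and start again. Given
$F\subseteq S$ and $z\colon F\to[-qW,qW]\cap\mathbb Q$, let $G_F$ be the game
in which the edges leaving each $s\in F$ are replaced by a self-loop of weight
$(1-\lambda)z(s)$. Its value vector $v_F$ lies in $[-qW,qW]^S$ and equals $z$
on $F$.

\begin{lemma}\label{lem:compare}
Let $F\ne S$, and let $y\in\mathbb Q^S$ agree with $z$ on $F$. By solving at
most $2n$ mean-payoff games, one can find a state $s\notin F$ and a true
inequality among $v_F(s)\le y(s)$ and $v_F(s)\ge y(s)$.
\end{lemma}

\begin{proof}
Give each edge $e=(s,s')$ of $G_F$ the new weight
$r(e)=w(e)+\lambda y(s')-y(s)$. The loops on $F$ get weight $0$, and the
discounted payoff of every play from $s$ decreases by $y(s)$. Call $s$
\emph{low} if $\pI$ can keep all partial sums of $r$ non-positive from $s$,
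and \emph{high} if $\pII$ can keep them non-negative. By~\eqref{eq:abel},
$v_F(s)\le y(s)$ at low states and $v_F(s)\ge y(s)$ at high states. By (F2),
each property is decided by one mean-payoff game.

Suppose that no state outside $F$ is low or high. Reachability games are
determined and the graph is finite, so there are $L$ and $\delta>0$ with the
following property. From each state outside $F$, within $L$ steps, $\pI$ can
force a partial sum $\le-\delta$ and $\pII$ can force a partial sum
$\ge\delta$. Let each player follow such a strategy, restarting it whenever it
has succeeded and the current state is outside $F$. Consider the outcome from
a state outside $F$. If it avoids $F$, its partial sums tend both to $-\infty$
and to $+\infty$. If it enters $F$, they are eventually constant, and the
constant is both $\le-\delta$ and $\ge\delta$. Both cases are impossible.
\end{proof}

\begin{theorem}\label{thm:ae}
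The values and optimal memoryless strategies of an $\AEn$ game can be computed
in polynomial time with $O(n^4\log(2nW))$ calls to a decision procedure for
mean-payoff games.
\end{theorem}

\begin{proof}
Let $\eta=q^{-2n}/(4n)$ and start with $F=\emptyset$. In each phase, assign to
every $s\notin F$ the interval $[-qW,qW]$, which contains $v_F(s)$. Apply
Lem.~\ref{lem:compare} to the vector of midpoints, halve the interval of the
state returned, and repeat. After at most $n\lceil\log_2(2qW/\eta)\rceil$
steps, some state $s$ has an interval of length at most $\eta$. Let $z(s)$ be
its midpoint, add $s$ to $F$, and start the next phase.

Let $d=\|v_{F\cup\{s\}}-v_F\|_\infty$. The two vectors satisfy the same
equation at every state other than $s$, so they differ there by at most
$\lambda d$. Hence $d=0$ or $d$ is attained at $s$, and so $d\le\eta$. After
$n$ phases, $\|z-v\|_\infty\le q^{-2n}/4$.

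Each $v(s)$ is the payoff of a lasso with prefix length $p$ and cycle length
$\ell$, where $p+\ell\le n$. Its denominator divides
$q^p(q^\ell-(q-1)^\ell)\le q^n$. Thus $v$ is recovered from $z$ by continued
fractions. This gives optimal strategies, and their outcomes give the $\AEn$
values. All numbers have polynomial length, and the number of calls is
$O(n\cdot n^2\log q\cdot n)$.
\end{proof}

\section{Average-Energy with Lower-Bounded Energy}

We turn to our main subject.

\begin{problem}[$\AEL$]
Given $G$, $\init$ and $t\in\mathbb Q$, decide whether $\pI$ wins $\AEL(t)$
from $\init$.
\end{problem}

We assume $t\ge0$, since otherwise $\pI$ loses. A \emph{configuration} is a
pair $(s,c)\in S\times\mathbb N$, and $c$ is its \emph{level}. An edge
$e=(s,s')$ moves it to $(s',c+w(e))$, or to a losing sink $\bot$ if
$c+w(e)<0$. Player $\pI$ wins a play if it avoids $\bot$ and the limit
superior of its mean level is at most $t$. Adding or removing a finite prefix
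that avoids $\bot$ does not change the winner.

\subsection{Useful properties of winning strategies}\label{sec:structure}

Fix an integer $\tau>t$ and set
\[
H=n\tau^2+\tau,\qquad \cB=S\times\{0,\dots,H\},\qquad U=H+W(4^{nW}+2).
\]
We call $\cB$ the \emph{box}. A path without repeated configurations can save
at most $n\tau^2$ relative to the threshold, and one configuration outside the
box cancels that saving. So $\pI$ can afford to leave the box only in order to
reach a region that he is already known to win.

\paragraph{Reaching a part of the box.}
For $X\subseteq\cB$, let $\Attr(X)$ be the set of configurations from which
$\pI$ can force a visit to $X$. The next lemma is a form of the usual pumping
argument for one-counter games.

\begin{lemma}\label{lem:attr}
Let $X\subseteq\cB$ and let $\gamma$ have level at most $H+W$. If
$\gamma\in\Attr(X)$, then $\pI$ can force a visit to $X$ from $\gamma$ without
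exceeding level $U$. Given $X$, membership of $\gamma$ in $\Attr(X)$ can be
decided in space polynomial in the size of $G$, in $W$ and in $\log H$.
\end{lemma}

\begin{proof}
\emph{Layer} $i$ consists of the configurations with level in $[iW,(i+1)W)$.
A move changes the layer by at most one. Let $a=\lfloor H/W\rfloor+1$ and
$b=a+4^{nW}$. Then $X$ and $\gamma$ lie in layers $\le a$, and layers $\le b$
contain only levels $\le U$.

A set $N$ of configurations is \emph{closed} at $\gamma'\in N$ if all moves
from $\gamma'$ (when it belongs to $\pI$), or some move from $\gamma'$ (when
it belongs to $\pII$), lead into $N\cup\{\bot\}$. We show that the following
are equivalent:
\begin{enumerate}
\item[(i)] $\gamma\notin\Attr(X)$;
\item[(ii)] $\pI$ cannot force a visit to $X$ from $\gamma$ within layers
$\le b$;
\item[(iii)] some subset $N$ of layers $\le b+1$ contains $\gamma$, avoids
$X$, and is closed at all its elements in layers $\le b$.
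\end{enumerate}
Clearly (i) implies (ii). Given (ii), take for $N$ all of layer $b+1$,
together with all configurations in layers $\le b$ that have property (ii).
This gives (iii).

Given (iii), let $N_i\subseteq S\times\{0,\dots,W-1\}$ be the trace of $N$ on
layer $i$, shifted down by $iW$. There are $4^{nW}$ pairs of traces, so
$(N_i,N_{i+1})=(N_j,N_{j+1})$ for some $a\le i<j\le b$. Let $N'$ be the set
with traces $N_0\cdots N_i(N_{i+1}\cdots N_j)^\omega$. Closure in a layer of
positive index depends only on its trace and the two neighbouring traces.
Every such triple of $N'$ already occurs in $N$, centred on a layer between
$1$ and $j$. So $N'$ is closed everywhere, contains $\gamma$ and avoids $X$.
Player $\pII$ can keep the play in $N'\cup\{\bot\}$, which proves (i).

To check (iii), guess $N_0,\dots,N_{b+1}$ in order, storing only three traces
and an index. Savitch's theorem gives the deterministic space bound.
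\end{proof}

\paragraph{The winning region.}
For $X\subseteq\cB$, define a finite mean-payoff game $G[X]$. Its states are
the configurations in $\cB\setminus\Attr(X)$ and two sinks, \textsf{win} and
\textsf{lose}, with loops of weights $0$ and $\tau$. A move that stays in
$\cB\setminus\Attr(X)$ is kept, and its weight is the level of its target. A
move into $\Attr(X)$ is redirected to \textsf{win}, and every other move to
\textsf{lose}, with weight $0$. Let $X_0=\emptyset$ and
\[
X_{i+1}=\bigl(\cB\cap\Attr(X_i)\bigr)\cup
\{\gamma\in\cB\setminus\Attr(X_i)\mid
\gamma\text{ has value at most $t$ in }G[X_i]\}.
\]
This sequence increases, so it reaches its limit $X_*$ within $|\cB|$ steps.

\begin{proposition}\label{prop:region}
Player $\pI$ wins from every configuration of $\Attr(X_*)$. From $X_*$, he can
do so without exceeding level $U$. From all other configurations, $\pII$ wins
with a strategy that depends only on the current configuration.
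\end{proposition}

\begin{proof}
We show by induction on $i$ that $\pI$ wins, without exceeding $U$, from each
configuration of $\Attr(X_i)$ of level at most $H+W$. For $i=0$ this set is
empty. From a configuration of $\Attr(X_{i+1})$ of level at most $H+W$, he
first reaches $X_{i+1}$ using Lem.~\ref{lem:attr}. If the configuration
reached is in $\Attr(X_i)$, the induction hypothesis applies. Otherwise he
follows an optimal strategy in $G[X_i]$, which avoids \textsf{lose}. Then
either the play stays in the box with mean level at most $t$, or it enters
$\Attr(X_i)$ at a level at most $H+W$ and the hypothesis applies again. The
claims about $\pI$ follow.

Now let $A=\Attr(X_*)$. Since $X_*$ is a fixed point and $X_*\subseteq A$,
every configuration of $\cB\setminus A$ has value greater than $t$ in
$G[X_*]$. On $\cB\setminus A$, let $\pII$ follow a memoryless optimal strategy
of that game; it never moves into $A$. Outside $\cB\cup A$, let him take any
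move that avoids $A$. Player $\pI$ has no move into $A$ from outside $A$, so a
play that starts outside $A$ never enters it.

All cycles in $\cB\setminus A$ that are consistent with this strategy have
mean level greater than $t$. Choose $t'\in(t,\tau]$ that is at most the mean
level of each such simple cycle, and give a configuration of level $c$ the
cost $c-t'$. Consider a consistent path inside the box. Deleting simple cycles
does not increase its cost, and leaves a path with distinct configurations. At
most $n\tau$ of these have negative cost, each at least $-\tau$. So the path
costs at least $-n\tau^2$.

A configuration outside the box costs at least $H+1-\tau>n\tau^2$. If a prefix
of a play has $k$ positions outside the box, it has at most $k+1$ maximal
segments inside. Every prefix that avoids $\bot$ therefore costs at least
$-n\tau^2$. So the play either reaches $\bot$, or the limit inferior of its
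mean level is at least $t'>t$.
\end{proof}

The proof also shows that replacing $\limsup$ by $\liminf$ in the payoff does
not change the winner.

\paragraph{Bounding the threshold.}
The size of the box depends on $t$. We now show that thresholds above $2nW$
never matter. As in~\cite{JLR}, we treat an upper bound as a lower bound for
the opposite weights. A \emph{subgame} is a set $Z$ of states that contains
some successor of each of its $\pI$-states and all successors of its
$\pII$-states. Let $f_Z^+$ and $f_Z^-$ be the least credits in $Z$ for the
weights $w$ and $-w$. We call $Z$ \emph{balanced} if both are finite on $Z$.

\begin{lemma}\label{lem:threshold}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\pI$ wins $\AEL(t)$ for some $t$;
\item[(b)] some balanced subgame $Z$ contains $\init$ and has $f^+_Z(\init)=0$;
\item[(c)] $\pI$ can keep the level in $[0,2nW]$ forever.
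\end{enumerate}
In particular, the thresholds $t$ and $\min\{t,2nW\}$ give the same winner.
\end{lemma}

\begin{proof}
Assume (a). By Prop.~\ref{prop:region}, some strategy keeps the level in
$[0,U]$. The states visited by its outcomes form a subgame $Z$. From each of
them, a continuation of the strategy stays in $Z$ and keeps the partial sums
in $[-U,U]$. So $Z$ is balanced, and $f_Z^+(\init)=0$.

Assume (b). We maintain the invariant $f^+_Z(s)\le c\le 2nW-f^-_Z(s)$ on
configurations $(s,c)$; it holds initially. If $c<nW$, player $\pI$ uses the
edge given by (F2) for $f_Z^+$. Whoever moves, the lower inequality is
preserved. The upper one holds too, because the new level is at most $(n+1)W$
and $f_Z^-\le(n-1)W$. If $c\ge nW$, he uses the edge given by (F2) for
$f_Z^-$. The upper inequality is preserved, and the new level is at least
$(n-1)W\ge f_Z^+$. This proves (c).

Finally, a strategy as in (c) wins $\AEL(2nW)$.
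\end{proof}

\begin{corollary}\label{cor:exists}
Whether $\pI$ wins $\AEL(t)$ for some $t$ can be decided by solving $O(n)$
energy games. The problem is thus in $\cc{NP}\cap\cc{coNP}$, and in \cc{P}
by~\cite{OAI}.
\end{corollary}

\begin{proof}
Start from $Z=S$. Alternately delete the states where $f_Z^+$ is infinite and
those where $f_Z^-$ is infinite, until neither step changes $Z$. By (F2), $Z$
remains a subgame. Enlarging a subgame cannot increase credits, so no state of
a balanced subgame is ever deleted. The result is the largest balanced
subgame, and it suffices to test (b) on it.
\end{proof}

\subsection{One-player games}

The \emph{cost} of a path of configurations is the sum of $c-t$ over the
levels $c$ reached by its moves.

\begin{lemma}\label{lem:lasso}
In a one-player game, $\pI$ wins if and only if some cycle of configurations
of cost at most $0$ is reachable from $(\init,0)$. The cycle can be chosen
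simple and inside $\cB$.
\end{lemma}

\begin{proof}
Repeating such a cycle wins. Conversely, if $\pI$ wins, then he wins
$\AELU(t,U)$ by Prop.~\ref{prop:region}. By (F3), some winning play ends in a
simple cycle of configurations, and this cycle costs at most $0$. Its
configurations of negative cost contribute at least $-n\tau^2$ in total, so it
has no configuration outside $\cB$.
\end{proof}

For hardness we use \emph{quantified subset-sum}, which is
\cc{PSPACE}-complete~\cite{Travers,FJ}. An instance is a sentence
\[
\Phi=Q_1x_1\in\{0,1\}\ \cdots\ Q_mx_m\in\{0,1\}:\ \sum_{j=1}^m a_jx_j=T,
\]
with $Q_j\in\{\exists,\forall\}$ and $a_j,T\in\mathbb N$ in binary. We first
evaluate $\Phi$ by a program with equality tests, and then simulate the tests
by costs.

\paragraph{The program.}
There are registers $k_1,\dots,k_{m+1}$, initially $0$. The instruction
$\clr(j,v)$ blocks unless $k_j=v$, in which case it sets $k_j$ to $0$. Let
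$L_j=2^u$, where $u$ is the number of universal quantifiers among
$Q_{j+1},\dots,Q_m$. The program is nondeterministic.
\begin{itemize}
\item At \textsf{start}: do $\clr(1,0)$ and go to \textsf{round}.
\item At \textsf{round}: for $j=1,\dots,m$, choose $x_j\in\{0,1\}$ and, in one
instruction, add $x_j$ to $k_j$ and $a_jx_j$ to $k_{m+1}$. Then do
$\clr(m+1,T)$ and go to $r_m$.
\item At $r_j$, if $Q_j=\exists$: do $\clr(j,0)$ or $\clr(j,L_j)$, and go to
$r_{j-1}$.
\item At $r_j$, if $Q_j=\forall$: either do $\clr(j,0)$, add $1$ to $k_j$ and
go to \textsf{round}, or do $\clr(j,L_j+1)$ and go to $r_{j-1}$.
\end{itemize}
Let $I=(2m+3)2^m$ and $D=2^m+T+\sum_ja_j$. Every constant $v$ in a test is at
most $D$.

\begin{lemma}\label{lem:program}
Some execution reaches $r_0$ if and only if $\Phi$ is true, and all registers
are then $0$. Every execution has at most $I$ instructions and keeps all
registers at most $D$. Whenever $\clr(j,v)$ is attempted, $k_i=0$ for all
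$i>j$.
\end{lemma}

\begin{proof}
A \emph{$j$-block} is a part of an execution that begins at \textsf{round}
with $k_i=0$ for all $i>j$, and is \emph{complete} when it first reaches
$r_j$. We prove the following by downward induction on $j$.
\begin{enumerate}
\item A $j$-block starts at most $L_j$ rounds. A complete one has exactly
$L_j$ rounds and ends with $k_i=0$ for all $i>j$.
\item For $\beta\in\{0,1\}^j$, there is a complete $j$-block whose rounds all
choose $(x_1,\dots,x_j)=\beta$ if and only if $\Phi$ is true once these
variables are fixed to $\beta$.
\end{enumerate}
Inside a $j$-block, a register $k_i$ with $i\le j$ is never tested, and it
just counts the rounds that choose $x_i=1$.

An $m$-block is one round, so both claims hold for $j=m$. A $(j-1)$-block
begins with a $j$-block in which $k_j$ starts at $0$. At $r_j$, we thus have
$0\le k_j\le L_j$.

If $Q_j=\exists$, the execution can continue exactly when all these rounds
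agreed on $x_j$. If $Q_j=\forall$, only the first option can succeed, and it
requires that all rounds chose $x_j=0$. A second $j$-block then begins with
$k_j=1$. After it only the second option can succeed, and it requires that all
its rounds chose $x_j=1$. In both cases the claims follow for $j-1$.

The case $j=0$ gives the first statement. The same analysis shows that every
arrival at $r_j$ completes a $j$-block, and that $k_j\le L_j+1\le 2^m$ for
$1\le j\le m$. Also $k_{m+1}\le\sum_j a_j$. Finally, there are at most $2^m$
rounds, each accounting for at most $2m+2$ instructions.
\end{proof}

\paragraph{The reduction.}
Set $B=4ID$, $K=B^{m+3}$ and $t=B^{2m+6}$. For $1\le j\le m+1$, set
\[
M_j=B^{m+3-j},\qquad Z_j=B^{m+3+j},\qquad R_j=Z_j\frac{M_j(M_j+1)}2,
\]
so that $M_jZ_j=t$. The game has a \emph{control state} for each program
location. If the level at a control state is $t+c$, we call $c$ the
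\emph{offset}. The intended offset is $\sum_jk_jB^j$.

An addition to the registers is a single edge with the corresponding
non-negative weight. An instruction $\clr(j,v)$ from $p$ to $p'$ is the gadget
\[
p\xrightarrow{\ -vB^j\ }u\xrightarrow{\ t+R_j\ }u'\xrightarrow{\ -R_j\ }p',
\qquad\text{with a self-loop of weight $-Z_j$ on $u$,}
\]
where $u$ and $u'$ are new states. A \emph{return path} with two edges, of
weights $-K$ and $K$, leads from $r_0$ to \textsf{start}. One edge of weight
$t$ leads from $\init$ to \textsf{start}. The construction takes polynomial
time.

In the gadget, the loop is meant to be taken $M_j$ times, which brings the
level down by exactly $t$. The lower bound then checks that $k_j\ge v$, while
the many steps spent in the loop magnify any excess.

\begin{lemma}\label{lem:gadget}
Suppose that the gadget for $\clr(j,v)$ is entered with offset $c\ge0$ and
crossed without reaching $\bot$, taking the loop $h$ times. Let $y=c-vB^j$.
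The exit offset is $c'=y+(M_j-h)Z_j\ge0$. If $h\ne M_j$, the crossing costs
more than $K$. If $h=M_j$, then $c'=y$ and it costs $(M_j+3)y$.
\end{lemma}

\begin{proof}
We drop the index on $M$, $Z$ and $R$. The level after the last loop is
$t+y-hZ=c'$, so $c'\ge0$. The next two levels are $t+c'+R$ and $t+c'$. The
cost is therefore
\[
\kappa=(h+1)y-Z\frac{h(h+1)}2+Z\frac{M(M+1)}2+2c'.
\]
For $h=M$ this is $(M+3)y$. For $h<M$, the two middle terms add up to at least
$MZ$, and $y\ge-B^{m+2}$. Hence $\kappa\ge M(Z-B^{m+2})>K$. For $h=M+d$ with
$d\ge1$, the inequality $c'\ge0$ gives $y\ge dZ$. Hence
\[
\kappa\ge(h+1)dZ-Z\frac{d(h+M+1)}2=Z\frac{d(d+1)}2\ge Z>K.
\]
\end{proof}

\begin{lemma}\label{lem:onehard}
Player $\pI$ wins $\AEL(t)$ in this game if and only if $\Phi$ is true.
\end{lemma}

\begin{proof}
On any path from $(\init,0)$ that avoids $\bot$, the offsets at control states
are non-negative multiples of $B$. By Lem.~\ref{lem:gadget}, every simulated
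instruction has non-negative cost. Moreover, a gadget for $\clr(j,v)$ with
$y\ge B^j$ costs more than $M_jB^j=K$, however it is crossed.

Suppose that the offset encodes the registers of an execution that attempts
$\clr(j,v)$. By Lem.~\ref{lem:program},
\begin{equation}\label{eq:digits}
y=(k_j-v)B^j+y_0,\qquad\text{where}\quad
0\le y_0=\sum_{i<j}k_iB^i\le2DB^{j-1}<B^j .
\end{equation}
Call the crossing \emph{faithful} if $k_j=v$ and $h=M_j$. A faithful crossing
avoids $\bot$, updates the offset correctly, and costs at most
$2M_j\cdot2DB^{j-1}=K/I$. Every other crossing that avoids $\bot$ costs more
than $K$. Indeed, either $h\ne M_j$, or $h=M_j$ and $y\ge0$; in the latter
case \eqref{eq:digits} forces $k_j>v$ and $y\ge B^j$. An addition in an
execution costs its resulting offset, which is at most $2DB^{m+1}\le K/I$.

If $\Phi$ is true, simulate faithfully an execution that reaches $r_0$. This
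costs at most $K$ and ends with offset $0$. The return path then costs $-K$
and closes a cycle of cost at most $0$. So $\pI$ wins.

If $\Phi$ is false, every passage from \textsf{start} to $r_0$ costs more than
$K$. If it begins with a positive offset, its first gadget has $y\ge B$ and
already costs that much. If it begins with offset $0$, it has a first
unfaithful crossing, because no execution reaches $r_0$. A return path costs
at least $-K$. So every reachable cycle through $r_0$ has positive cost.

Finally, consider a reachable cycle of configurations that avoids $r_0$. It
cannot stay inside a gadget, since the loop has negative weight. So it
consists of whole instructions and includes an addition of $1$ to some $k_j$
on the way back to \textsf{round}. That edge has positive cost, hence so does
the cycle. By Lem.~\ref{lem:lasso}, $\pI$ loses.
\end{proof}

\paragraph{Complexity.}
We can now classify the one-player problem.

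\begin{theorem}\label{thm:one}
The one-player $\AEL$ problem is \cc{PSPACE}-complete. It is \cc{NP}-complete
if the threshold is given in unary, and in \cc{P} if the weights are given in
unary.
\end{theorem}

\begin{proof}
Membership in \cc{PSPACE} is proved in~\cite{BMRLL}, and hardness is
Lem.~\ref{lem:onehard}.

For a unary threshold, take $\tau=\lfloor t\rfloor+1$, so that $\cB$ has
polynomial size. Guess the cycle of Lem.~\ref{lem:lasso} and check that it is
reachable. Reachability of a configuration is in \cc{NP} for one-counter
systems with binary updates~\cite{HKOW}. For hardness, take the subset-sum
gadget of~\cite{BMRLL} with $t=0$: player $\pI$ adds a subset of the given
numbers, subtracts the target, and enters a loop of weight $0$.

For unary weights, Lem.~\ref{lem:threshold} lets us assume $t\le2nW$. The
algorithm of~\cite{BMRLL}, which is polynomial in $n$, $W$ and $t$, then runs
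in polynomial time.
\end{proof}

\subsection{Two-player games}

\paragraph{Algorithm.}
The sets $X_i$ of Sect.~\ref{sec:structure} are subsets of the box. They can
be stored even though winning plays may climb exponentially higher.

\begin{lemma}\label{lem:algo}
The $\AEL$ problem can be solved in space polynomial in the size of the input
and in $W$. If some threshold is achievable, then there is a least one, which
is rational and can be computed within the same space.
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:threshold}, assume $t\le2nW$ and take $\tau=2nW+1$. Then
$|\cB|=O(n^4W^2)$. Given $X_i$, we build $G[X_i]$ by Lem.~\ref{lem:attr},
since moves from the box end at levels at most $H+W$. We solve it in space
polynomial in its size by (F1), obtain $X_{i+1}$, and reuse the space. By
Prop.~\ref{prop:region}, $\pI$ wins if and only if $(\init,0)\in X_*$.

This computation uses $t$ only in comparisons with fractions of denominator at
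most $|\cB|$. So rounding $t$ down to the nearest such fraction does not
change the answer. The least achievable threshold is therefore one of these
fractions in $[0,2nW]$, and we can try them all.
\end{proof}

\paragraph{Complexity lower bound.}
\cc{EXPSPACE}-hardness is due to~\cite{BHMRZ}. We give a short proof that also
covers unary weights, because the same construction yields our memory bound.
It follows the countdown-game encodings of Jan\v{c}ar, Osi\v{c}ka and
Sawa~\cite{JOS}.

A \emph{recurrence system with threshold} $t\in\mathbb N$ defines finitely
many predicates on $\mathbb Z$, one of which is a target $g$. All predicates
are false on negative integers. For $c\ge0$, each predicate is given by a
formula built with $\wedge$ and $\vee$ from two kinds of atoms:
\begin{itemize}
\item $P(c-d)$, where $P$ is a predicate and $d\in\mathbb N$;
\item $[c\le b]$, where $0\le b\le t$.
\end{itemize}
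The dependencies with $d=0$ must be acyclic.

The associated game has a state for each subformula. Disjunctions belong to
$\pI$ and conjunctions to $\pII$, with edges of weight $0$ to their arguments.
(An empty disjunction has a loop of weight $-1$.) An atom $P(c-d)$ has an edge
of weight $-d$ to the formula of $P$. An atom $[c\le b]$ has an edge of weight
$t-b$ to a sink with a loop of weight $0$. Finally, $\init\in S_1$ has a loop
of weight $1$ and an edge of weight $0$ to the formula of $g$.

\begin{lemma}\label{lem:rec}
Player $\pI$ wins $\AEL(t)$ in this game if and only if $g(c)$ holds for some
$c$. Every winning strategy leaves $\init$ at such a level $c$. This remains
true if edges other than loops are split into paths whose weights have the
same sign.
\end{lemma}

\begin{proof}
A play that enters the sink has average-energy equal to its final level. So
$\pI$ wins from the atom $[c\le b]$ exactly when $c+t-b\le t$. By induction on
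$c$, then on the dependencies with $d=0$, then on subformulas, $\pI$ wins from
a formula at level $c$ exactly when it is true at $c$. Staying in $\init$
forever gives infinite average-energy. Splitting edges changes neither the
final level nor whether $\bot$ is reached.
\end{proof}

\begin{theorem}\label{thm:two}
The two-player $\AEL$ problem is \cc{EXPSPACE}-complete. It is
\cc{PSPACE}-complete if the weights are given in unary, however the threshold
is encoded. Both lower bounds hold for $t=0$.
\end{theorem}

\begin{proof}
The upper bounds are Lem.~\ref{lem:algo}. For the lower bounds, take a
deterministic one-tape machine that uses fewer than $N$ cells on a given
input. Write its successive configurations as words of length $N$, each
beginning with a separator, and repeat the halting configuration forever. This
gives a word $\alpha_0\alpha_1\dots$ and a fixed function $\Delta$ such that
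$\alpha_c=\Delta(\alpha_{c-N-1},\alpha_{c-N},\alpha_{c-N+1})$ for $c>N$. The
predicates $P_x(c)$, meaning $\alpha_c=x$, satisfy
\[
P_x(c)=\mathit{Init}_x(c)\ \vee\bigvee_{\Delta(x_1,x_2,x_3)=x}
P_{x_1}(c-N-1)\wedge P_{x_2}(c-N)\wedge P_{x_3}(c-N+1),
\]
where $\mathit{Init}_x(c)$ says that $c\le N$ and $\alpha_c=x$.

Each $\mathit{Init}_x$ is a union of polynomially many intervals. The interval
$[d,d+\ell]$ is expressed by $J_\ell(c-d)$, where $J_0(c)=[c\le0]$ and, for
$\ell\ge1$,
\[
J_\ell(c)=J_{\lfloor\ell/2\rfloor}(c)\vee
J_{\lfloor\ell/2\rfloor}(c-\lceil\ell/2\rceil).
\]
This takes $O(\log N)$ predicates per interval. Let $g$ be the disjunction of
the $P_x$ over the letters $x$ that carry the accepting state. The system has
threshold $0$ and polynomial size, even for exponential $N$. By
Lem.~\ref{lem:rec}, $\pI$ wins if and only if the machine accepts. For
polynomial $N$, all edges can be split into edges with weights in
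$\{-1,0,1\}$.
\end{proof}

\paragraph{Memory requirements.}
For the lower bound on $\pI$, we let a recurrence system of constant size run
a binary counter with $\Omega(nW)$ bits.

\begin{theorem}\label{thm:mem1}
If $\pI$ wins an $\AEL$ game, he wins with memory $2^{O(nW)}$ and with all
levels at most $2^{O(nW)}$. Conversely, there is a constant $C$ such that, for
all $n\ge C$ and $W\ge1$, he wins some $\AEL$ game with at most $n$ states and
weights in $[-W,W]$ in which every winning strategy needs memory
$2^{\Omega(nW)}$ and reaches level $2^{\Omega(nW)}$.
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:threshold}, assume $t\le2nW$ and take $\tau=2nW+1$. Then
$U=2^{O(nW)}$, and the upper bound follows from Prop.~\ref{prop:region} and
(F3).

For the lower bound, let $N=pW$ with $p\ge1$, and consider the following
system with threshold $N-1$:
\begin{align*}
z(c)&=[c\le0]\vee z(c-1),\\
m(c)&=[c\le0]\vee m(c-N),\\
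\bar m(c)&=\bigl(z(c-1)\wedge[c\le N-1]\bigr)\vee\bar m(c-N),\\
k(c)&=m(c)\vee\bigl(k(c-1)\wedge b(c-1)\bigr),\\
\bar k(c)&=\bar m(c)\wedge\bigl(\bar k(c-1)\vee\bar b(c-1)\bigr),\\
b(c)&=\bigl(b(c-N)\wedge\bar k(c-N)\bigr)\vee\bigl(\bar b(c-N)\wedge k(c-N)\bigr),\\
\bar b(c)&=[c\le N-1]\vee\bigl(b(c-N)\wedge k(c-N)\bigr)
 \vee\bigl(\bar b(c-N)\wedge\bar k(c-N)\bigr),\\
g(c)&=m(c)\wedge k(c-1)\wedge b(c-1).
\end{align*}
Write $c=iN+r$ with $i\ge0$ and $0\le r<N$. By induction on $c$:
\begin{itemize}
\item $z(c)$ is true, and $m(c)$ holds if and only if $r=0$;
\item $k(c)$ holds if and only if bits $0,\dots,r-1$ of $i$ are all $1$;
\item $b(c)$ holds if and only if bit $r$ of $i$ is $1$;
\item each barred predicate is the negation of the unbarred one at $c$.
\end{itemize}
Indeed, $k$ is the carry produced when $1$ is added to $i$, and the equations
for $b$ and $\bar b$ perform this addition. So $g(c)$ holds exactly when $c$
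is a positive multiple of $N2^N$.

The game of Lem.~\ref{lem:rec} has constantly many edges, each of absolute
weight at most $N$. After splitting, it has weights in $[-W,W]$ and at most
$Cp$ states, for an absolute constant $C$. Take $p=\lfloor n/C\rfloor$. Player
$\pI$ wins, but he must take the loop on $\init$ at least $N2^N$ times and
then leave. His memory states during these steps are pairwise distinct, since
otherwise he would loop forever.
\end{proof}

With $n=C$ fixed, the memory needed is $2^{2^{\Omega(L)}}$ for inputs of size
$L$. For $\pII$, some memory was known to be necessary~\cite{BMRLL}. In fact
no finite amount suffices.

\begin{theorem}\label{thm:mem2}
If $\pI$ does not win an $\AEL$ game, then $\pII$ wins with a strategy that
depends only on the current state and level. There is a game with five states,
weights in $\{-1,0,1\}$ and $t=0$ that $\pII$ wins, but not with finite
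memory.
\end{theorem}

\begin{proof}
The first claim is part of Prop.~\ref{prop:region}. For the second, let
$S_2=\{a\}$ and $S_1=\{\init,b,d,e\}$, with edges
\[
\init\xrightarrow{1}\init,\quad \init\xrightarrow{0}a,\quad
a\xrightarrow{0}b,\quad a\xrightarrow{-1}d,\quad
b\xrightarrow{-1}a,\quad b\xrightarrow{0}e,\quad
d\xrightarrow{-1}d,\quad d\xrightarrow{0}e,\quad e\xrightarrow{0}e.
\]
Player $\pI$ wins exactly the plays that avoid $\bot$ and enter $e$ at level
$0$. So $\pII$ wins by moving to $d$ at level $0$ and to $b$ at positive
levels. Any other choice loses. From $b$ at level $0$, player $\pI$ moves to
$e$. From $d$ at a non-negative level, he loops down to $0$ and moves to $e$.

Suppose that $\pI$ takes the initial loop $i$ times and then always returns
from $b$ to $a$. A winning strategy of $\pII$ must choose $b$ exactly $i$
times before choosing $d$. Its memory states on the first arrival in $a$ must
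therefore differ for all $i\in\mathbb N$.
\end{proof}

\section{Conclusion}

We have determined the complexity of average-energy games with lower-bounded
energy, for one and two players and for binary and unary encodings, together
with the memory that each player needs. With one player, the hardness comes
from the average itself, since the problem drops to \cc{NP} for small
thresholds. With two players, it already appears at threshold $0$, and the
average adds nothing to the cost of one-counter reachability. We have not
determined the constant in the exponent of the memory bound $2^{\Theta(nW)}$,
and we have not considered stochastic versions of these games.

\end{document}
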